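\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.7in, textwidth=6.5in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ent}{ent}
\numberwithin{equation}{section}

\begin{document}
\title[Phase transitions for hook lengths]{Phase transitions in the distribution of hook lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, on the exponential scale, the joint distribution of the hook lengths of size $o(\sqrt n)$ in the partitions of $n$. For every summable weight on hook lengths, the limit shape of the weighted Young diagram is the graph of the free energy of an Ising model, and the area under this graph gives the Hardy--Ramanujan growth constant. A single hook length has no phase transition, but two hook lengths produce the Ising model on $\Z^2$: if each such hook has weight $u\le1$, then the limit shape has a corner exactly when $u<3-2\sqrt2$. For any growing set of hook lengths we find a universal large deviation law, which is an explicit arc of an ellipse down to a singularity of order $7/2$. Finally, the $g$th power of the Nekrasov--Okounkov weight has a phase transition if and only if $g>2$.
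\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Young diagram of a random partition of $n$ has a smooth limit shape \cite{Temperley,Vershik}, and Dembo, Vershik and Zeitouni \cite{DVZ} counted the partitions that follow any other given curve. Short hooks record finer information than the shape does. Griffin, Ono and Tsai \cite{GOT} proved that, for fixed $t$, the number of hooks of length $t$ is asymptotically normal with mean $\sim\sqrt{6n}/\pi$, and they found the asymptotics of its generating polynomial. Their starting point is a product formula that keeps track of one hook length. Here we study many hook lengths at once, where no such formula is available, and we show that their joint distribution has phase transitions.

We first fix notation. For $\lambda\vdash n$, let $\mathcal H(\lambda)$ be the multiset of hook lengths, and let $h_t(\lambda)$ be the multiplicity of $t$ in it. Draw the diagram in the quadrant $x,y\ge0$, and write its boundary, continued along the axes, as $x+y=\psi_\lambda(x-y)$. A sequence of random partitions $\lambda\vdash n$ has \emph{limit shape} $\Omega$ if $\overline\psi_\lambda(v):=\psi_\lambda(v\sqrt n)/\sqrt n$ satisfies $\|\overline\psi_\lambda-\Omega\|_\infty\to0$ in probability. We say that $\Omega$ has a \emph{corner of slope} $M>0$ if $\Omega'(0\pm)=\pm M$.

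For $f:\N\to\R$ with $\|f\|:=\sum_t|f(t)|<\infty$, let
\[
w_f(\lambda):=\prod_{h\in\mathcal H(\lambda)}e^{f(h)},\qquad Z_f(n):=\sum_{\lambda\vdash n}w_f(\lambda),\qquad \PP_{f,n}(\lambda):=\frac{w_f(\lambda)}{Z_f(n)}.
\]
Thus $Z_f(n)/p(n)$ is the joint moment generating function of all of the $h_t$. Two cases can be summed exactly, by the formulas of Han \cite{Han} and of Nekrasov and Okounkov \cite{NO}:
\begin{equation}\label{products}
\sum_\lambda q^{|\lambda|}u^{h_t(\lambda)}=\prod_{n\ge1}\frac{(1+(u-1)q^{tn})^t}{1-q^n},\qquad
\sum_\lambda q^{|\lambda|}\prod_{h\in\mathcal H(\lambda)}\Big(1-\frac z{h^2}\Big)=\prod_{n\ge1}(1-q^n)^{z-1}.
\end{equation}

We describe the general case in terms of an Ising chain. For a set $I$ of $\ell$ consecutive sites and $\sigma\in\{\pm1\}^I$, let
\begin{equation}\label{ising}
U_I(\sigma):=\frac12\sum_{\substack{x<y\text{ in }I\\ \sigma_x\ne\sigma_y}}f(y-x),\qquad
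P_{f,\ell}(H):=\frac1\ell\log\sum_\sigma\exp\Big(U_I(\sigma)+\frac H2\sum_{x\in I}\sigma_x\Big).
\end{equation}
The limit $P_f(H):=\lim_{\ell\to\infty}P_{f,\ell}(H)$ is the \emph{free energy} in the field $H$. To a free energy $P$ we attach a constant and a curve,
\begin{equation}\label{AOmega}
A[P]:=\int_{-\infty}^\infty\Big(P(H)-\frac{|H|}2\Big)dH,\qquad \Omega[P](v):=\frac2{\sqrt{A[P]}}\,P\big(v\sqrt{A[P]}\big).
\end{equation}
The weights may depend on $n$. We call $\{f_n\}$ \emph{admissible} if $\sup_n\|f_n\|<\infty$ and
\[
\sum_t|f_n(t)|\min(1,t/\sqrt n)\longrightarrow0 .
\]
This includes every fixed summable $f$, and every sequence of bounded norm that is supported on lengths $o(\sqrt n)$.

\begin{theorem}\label{Main1}
If $\{f_n\}$ is admissible, then the following are true.

\noindent
(1) We have $\log Z_{f_n}(n)\sim2\sqrt{A[P_{f_n}]\,n}$.

\smallskip\noindent
(2) For each $\delta>0$ there is a $c>0$ such that, for all large $n$,
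\[
\PP_{f_n,n}\big(\|\overline\psi_\lambda-\Omega[P_{f_n}]\|_\infty>\delta\big)\le e^{-c\sqrt n}.
\]

\noindent
(3) If $f\le0$ is summable, then $\Omega[P_f]$ is real analytic away from $0$. The zeros of the polynomials $\sum_\sigma e^{U_I(\sigma)}y^{\#\{x:\,\sigma_x=-1\}}$ have the form $y=e^{i\theta}$, they have a limiting distribution $\nu$ as $\ell\to\infty$, and
\[
A[P_f]=\frac{\pi^2}6-\frac12\int_{[0,2\pi)}(\theta-\pi)^2\,d\nu(\theta).
\]
\end{theorem}

\begin{remark}
For $f=0$ we have $P_f(H)=\log(2\cosh(H/2))$ and $A[P_f]=\pi^2/6$, which gives the Hardy--Ramanujan exponent and the classical limit shape. For the weights in \eqref{products}, with $u>0$ and $z<1$, the constant is $\pi^2/6-\mathrm{Li}_2(1-u)$, as in Proposition 2.1 of \cite{GOT}, and $(1-z)\pi^2/6$, respectively.
\end{remark}

We next count hooks with lengths in a finite set $S\subset\N$. For $\lambda\vdash n$, let
\[
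Y_S(\lambda):=\frac{1}{|S|\sqrt n}\sum_{t\in S}h_t(\lambda).
\]
Let $\mathcal P_S^-(x;n)$ and $\mathcal P_S^+(x;n)$ be the sets of $\lambda\vdash n$ with $Y_S(\lambda)\le x$ and $Y_S(\lambda)\ge x$, respectively. If $S$ is fixed, or has one element, then the free energy comes from a fixed transfer matrix, and it is analytic by the Perron--Frobenius theorem. Two varying hook lengths behave differently. For $u>0$, let
\[
P^\square_u(H):=\lim_{R}\frac1{|R|}\log\sum_{\sigma\in\{\pm1\}^R}u^{\frac12\#\{\text{edges }xy\,:\ \sigma_x\ne\sigma_y\}}\,e^{\frac H2\sum_x\sigma_x}
\]
be the free energy of the Ising model on the square lattice. The limit is over rectangles $R\subset\Z^2$ whose sides tend to infinity. Put $A^\square_u:=A[P^\square_u]$ and $\Omega^\square_u:=\Omega[P^\square_u]$.

\begin{theorem}\label{Main2}
Let $S=\{s,t\}$ vary with $n$ so that $s<t=o(\sqrt n)$ and $t/\gcd(s,t)\to\infty$. If $0<u\le1$, then the following are true.

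\noindent
(1) The partitions of $n$, weighted by $u^{h_s(\lambda)+h_t(\lambda)}$, have total weight $\exp\big((2+o(1))\sqrt{A^\square_un}\big)$ and limit shape $\Omega^\square_u$.

\smallskip\noindent
(2) The curve $\Omega^\square_u$ is continuously differentiable for $u\ge u_c:=3-2\sqrt2$. For $u<u_c$ it has a corner of slope
\[
\Big(1-\frac{16u^2}{(1-u)^4}\Big)^{1/8}.
\]
For $u=u_c$ we have $\Omega^\square_u(v)-\Omega^\square_u(0)\asymp|v|^{16/15}$ as $v\to0$.

\smallskip\noindent
(3) The function $x(u):=u\frac{d}{du}\sqrt{A^\square_u}$ is an increasing bijection from $(0,1]$ to $(0,\sqrt6/\pi]$, and
\[
\log\#\mathcal P^-_S(x(u);n)\sim2\Big(\sqrt{A^\square_u}-x(u)\log u\Big)\sqrt n .
\]
A uniformly random member of this set has limit shape $\Omega^\square_u$. In particular, for $0<x\le\sqrt6/\pi$ the limit shape of $\mathcal P^-_S(x;n)$ has a corner if and only if $x<x(u_c)$.
\end{theorem}

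\begin{example}
Take $S=\{1,\lfloor n^{1/3}\rfloor\}$, let $Z(n)$ be the total weight in (1), and let $D(\lambda)=\psi_\lambda(0)/2$ be the side of the Durfee square. By \eqref{AOmega} and Onsager's formula \cite{Onsager} for $P^\square_u(0)$, we have in probability
\[
\frac{D(\lambda)\log Z(n)}{2n}\longrightarrow\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\Big((1+u)^2-2\sqrt u\,(1-u)(\cos\theta+\cos\theta')\Big)d\theta\,d\theta' .
\]
\end{example}

When $S$ is large, the answer is explicit and does not depend on $S$. For $b>-2$, define
\begin{equation}\label{Ab}
A(b):=\frac12\int_0^1\max\Big(0,\ \log\frac{1+m}{1-m}-bm\Big)^2dm,\qquad F(x):=\inf_{b>-2}\big(2\sqrt{A(b)}+bx\big),
\end{equation}
and let
\[
x_-:=\sqrt{\frac2{3(\pi^2-8)}}=0.5971\ldots,\qquad x_+:=\sqrt{\frac{50}{3(\pi^2+16)}}=0.8026\ldots.
\]

\begin{theorem}\label{Main3}
If $S$ varies with $n$ so that $|S|\to\infty$ and $\max S=o(\sqrt n)$, then the following are true.

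\noindent
(1) We have $\log\#\mathcal P^-_S(x;n)\sim F(x)\sqrt n$ for $0<x\le\sqrt6/\pi$, and $\log\#\mathcal P^+_S(x;n)\sim F(x)\sqrt n$ for $\sqrt6/\pi\le x<x_+$.

\smallskip\noindent
(2) For $x_-\le x<x_+$ we have
\[
F(x)=F_0(x):=3x+\sqrt{(\pi^2-9)\big(\tfrac23-x^2\big)} .
\]
For $0<x<x_-$ we have $F(x)<F_0(x)$, and $F_0(x)-F(x)\asymp(x_--x)^{7/2}$ as $x\uparrow x_-$.

\smallskip\noindent
(3) A uniformly random member of each set in (1) has a limit shape that depends only on $x$. It has a corner if and only if $x<x_-$. The slope is then the positive solution of $M=\tanh(bM/2)$, where $b$ attains the infimum in \eqref{Ab}.
\end{theorem}

\begin{example}
Theorem \ref{Main3} gives the same law for the hooks of length at most $n^{1/3}$, for those among them of prime length, and for those whose length is a power of $2$. The table gives rounded values. The column $b=0$ describes typical partitions, and the transition occurs at $b=2$.
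\begin{center}
\smallskip
\begin{tabular}{|c|cccccc|}
\hline
$b$ & $-1$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
$x$ & $0.795$ & $0.780$ & $0.740$ & $0.597$ & $0.345$ & $0.200$\\
$F(x)$ & $2.558$ & $2.565$ & $2.542$ & $2.311$ & $1.689$ & $1.189$\\
$F_0(x)$ & $2.558$ & $2.565$ & $2.542$ & $2.311$ & $1.724$ & $1.338$\\
$\Omega'(0+)$ & $0$ & $0$ & $0$ & $0$ & $0.859$ & $0.958$\\ \hline
\end{tabular}
\smallskip
\end{center}
\end{example}

A weight that does not depend on $n$ can also produce a corner. The powers of the Nekrasov--Okounkov weight lie on the borderline for this phenomenon.

\begin{theorem}\label{Main4}
Let $g>0$ and $0\le z<1$. If the partitions of $n$ are weighted by $\prod_{h\in\mathcal H(\lambda)}(1-z/h^2)^g$, then the following are true for their limit shape.

\noindent
(1) If $g\le2$, then it is continuously differentiable for every $z$.

\smallskip\noindent
(2) If $g>2$, then there is a $z_g\in[2/g,1)$ such that it is continuously differentiable for $z<z_g$, and has a corner of slope at least $\sqrt{2/(gz)}$ for $z\ge z_g$. In particular, the corner appears discontinuously.
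\end{theorem}

\begin{remark}
The description of hooks as pairs of sites in a binary sequence is classical \cite{JK}. Jay and Lees \cite{JL} related $h_1$, the number of distinct parts, to a nearest neighbor Ising chain in a linear field, and Borodin \cite{Borodin} analyzed the Nekrasov--Okounkov measure ($g=1$) by determinantal methods. That a limit shape should be the graph of a free energy is a form of the Wulff construction (see \cite{Shlosman,KOS}). The critical values and exponents in Theorems \ref{Main2} and \ref{Main4} come from known results on the Ising model, which we quote in Theorem \ref{Known}. Our contribution is the identification in Theorem \ref{Main1}, uniformly in the weights, and its consequences for partitions. We obtain logarithmic asymptotics only, and we do not treat weights concentrated on lengths of order $\sqrt n$. In Theorems \ref{Main2} and \ref{Main4} the transition is proved for the limit shape, and we make no claim about a singularity of the growth constant.
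\end{remark}

In Section \ref{Nuts} we rewrite the generating function of $Z_f(n)$ as an Ising chain in a slowly varying field and find its asymptotics. We also compute the free energies that arise from sets of hook lengths. In Section \ref{Proofs} we pass to partitions of exactly $n$, remove the weights, and prove the four theorems.

\section{Nuts and Bolts}\label{Nuts}

Let $\mathcal X$ be the set of $\sigma:\Z+\frac12\to\{\pm1\}$ such that $\sigma_x=\sgn x$ for all but finitely many $x$. Given a partition $\lambda$ and $Q\in\Z$, put $\sigma_x=-1$ exactly when $x\in\{\lambda_i-i+\frac12+Q:i\ge1\}$. This is the usual bijection between the pairs $(\lambda,Q)$ and $\mathcal X$ (see Section 2.7 of \cite{JK} for hooks), and it satisfies
\begin{equation}\label{maya}
E(\sigma):=\sum_{\sigma_x\ne\sgn x}|x|=|\lambda|+\frac{Q^2}2,\qquad h_t(\lambda)=\#\{x:\sigma_x=1,\ \sigma_{x+t}=-1\}.
\end{equation}
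When $Q=0$, the slope of $\psi_\lambda$ on $(x-\frac12,x+\frac12)$ is $\sigma_x$. We write $h_t(\sigma):=h_t(\lambda)$ and $w_f(\sigma):=w_f(\lambda)$. Along each residue class modulo $t$ the spins begin at $-1$ and end at $+1$, and so
\begin{equation}\label{disagree}
\#\{x:\sigma_x\ne\sigma_{x+t}\}=2h_t(\sigma)+t .
\end{equation}
In particular, flipping one spin changes each $h_t$ by at most $1$, and changes $\log w_f$ by at most $\|f\|$.

For $a>0$ and a continuous, compactly supported $\varphi:\R\to\R$, put $\eps:=a/\sqrt n$ and
\begin{equation}\label{Xi}
G_n(a;\varphi):=\sum_{\sigma\in\mathcal X}w_{f_n}(\sigma)\exp\Big(-\eps E(\sigma)+\frac12\sum_x\varphi(\eps x)(\sigma_x-\sgn x)\Big).
\end{equation}
This section proves two propositions. In the first, $n$ may run through any infinite set.

\begin{prop}\label{Prop1}
If $\{f_n\}$ is admissible and $P_{f_n}\to P$ pointwise, then
\[
\eps\log G_n(a;\varphi)\longrightarrow B(\varphi):=\int_{-\infty}^\infty\Big(P\big(H+\varphi(H)\big)-\frac{(H+\varphi(H))\sgn H}2\Big)dH .
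\]
\end{prop}

For the second, let $f_{S,b}:=-\frac b{|S|}\one_S$, and let $\ent(m):=-\frac{1+m}2\log\frac{1+m}2-\frac{1-m}2\log\frac{1-m}2$ be the entropy of a spin with mean $m$.

\begin{prop}\label{Prop2}
The following are true for every $H\in\R$.

\noindent
(1) If $b\in\R$ and $S=\{s,t\}$, where $s<t$ and $t/\gcd(s,t)\to\infty$, then $P_{f_{S,b}}(H)\to P^\square_u(H)$ with $u=e^{-b/2}$.

\smallskip\noindent
(2) If $b\ge-2$ and $|S|\to\infty$, then
\[
P_{f_{S,b}}(H)\longrightarrow P^\infty_b(H):=\max_{|m|\le1}\Big(\ent(m)+\frac{Hm}2-\frac{b(1-m^2)}4\Big).
\]
\end{prop}

\subsection{Proof of Proposition \ref{Prop1}}
We need bounds on the free energy that are uniform in $f$. Let $e_f(\ell):=\sum_t|f(t)|\min(1,t/\ell)$.

\begin{lemma}\label{Basic}
If $\|f\|\le K$, then $P_f$ exists, and it is even, convex and $\frac12$-Lipschitz. Moreover, we have $|P_{f,\ell}(H)-P_f(H)|\le e_f(\ell)$ and
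\begin{equation}\label{tails}
\log\big(1+e^{-K-|H|}\big)\le P_f(H)-\frac{|H|}2\le\log\big(1+e^{K-|H|}\big).
\end{equation}
\end{lemma}

\begin{proof}
Cut $\ell\ell'$ consecutive sites into $\ell'$ blocks of length $\ell$. At most $\ell'\min(t,\ell)$ pairs at distance $t$ meet two different blocks, and so $|P_{f,\ell\ell'}-P_{f,\ell}|\le e_f(\ell)$. Hence $|P_{f,\ell}-P_{f,\ell'}|\le e_f(\ell)+e_f(\ell')$. Since $e_f(\ell)\to0$, the limit exists and satisfies the first bound. Each $P_{f,\ell}$ is even, convex and $\frac12$-Lipschitz. Finally, $U_I$ vanishes when all spins equal $1$, and one flip changes it by at most $K$. Thus $|U_I(\sigma)|\le K\#\{x:\sigma_x=-1\}$, which gives \eqref{tails} for $H\ge0$, and by symmetry for all $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop1}]
Let $K:=\sup_n\|f_n\|$ and $\Phi(H):=H+\varphi(H)$. The exponent in \eqref{Xi} equals $\frac12\sum_x\Phi(\eps x)(\sigma_x-\sgn x)$. Fix $R>0$ such that $\varphi$ vanishes outside $[-R,R]$, and fix $k\in\N$. Put $\ell:=\lceil R/(k\eps)\rceil$, and divide the window $W:=\{x:|x|<k\ell\}$ into the blocks $I_j:=\{x:j\ell<x<(j+1)\ell\}$, where $-k\le j<k$. Since $\ell\asymp\sqrt n$, admissibility gives $e_{f_n}(\ell)\to0$.

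Let $G_n'$ be the part of \eqref{Xi} in which $\sigma_x=\sgn x$ outside $W$. Flipping a spin at $x\notin W$ away from $\sgn x$ multiplies a summand by at most $e^{K-\eps|x|}$. Therefore,
\begin{equation}\label{window}
0\le\log G_n(a;\varphi)-\log G_n'\le\sum_{x\notin W}e^{K-\eps|x|}\le\frac{2e^{K-R}}\eps .
\end{equation}

Suppose that $\sigma$ contributes to $G'_n$, and let $2h'_t$ be the number of pairs of unequal spins at distance $t$ that lie in a common block. Every other pair of unequal spins at distance $t$ straddles one of the $2k+1$ endpoints of the blocks, and there are at most $(2k+1)t$ such pairs. By \eqref{disagree}, we have $|h_t(\sigma)-h'_t|\le kt$. Both numbers also lie between $0$ and $|W|=2k\ell$. It follows that
\[
\Big|\log w_{f_n}(\sigma)-\sum_jU_{I_j}(\sigma)\Big|\le2k\sum_t|f_n(t)|\min(t,\ell)=2k\ell\,e_{f_n}(\ell)=o(1/\eps).
\]

On $I_j$ we replace $\Phi(\eps x)$ by $\Phi_j:=\Phi(jR/k)$. The error at each site is at most $\omega_k+o(1)$, where $\omega_k\to0$ as $k\to\infty$ by uniform continuity. After these two replacements the sum factors over the blocks. Using \eqref{ising} and Lemma \ref{Basic}, we obtain
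\begin{align*}
\eps\log G'_n&=\eps\ell\sum_j\Big(P_{f_n,\ell}(\Phi_j)-\tfrac12\Phi_j\sgn(j+\tfrac12)\Big)+O(R\omega_k)+o(1)\\
&=\frac Rk\sum_j\Big(P(\Phi_j)-\tfrac12\Phi_j\sgn(j+\tfrac12)\Big)+O(R\omega_k)+o(1),
\end{align*}
with an absolute implied constant. The last sum is a Riemann sum for the part of $B(\varphi)$ over $[-R,R]$. We let $n\to\infty$, then $k\to\infty$, and then $R\to\infty$. The proposition follows from \eqref{tails} and \eqref{window}.
\end{proof}

\subsection{Proof of Proposition \ref{Prop2}}
For a finite set $S$, we may compute $P_{f_{S,b}}$ on the cycles $\Z/N\Z$ with $N\to\infty$, joining $x$ to $x+t$ for each $t\in S$. Indeed, closing an interval into a cycle adds only $O_S(1)$ edges.

\begin{proof}[Proof of (1)]
An edge with unequal spins has weight $e^{-b/4}=u^{1/2}$. Put $d:=\gcd(s,t)$, $s':=s/d$ and $t':=t/d$, and take $N=tk$ with $k\ge3$. The graph is a disjoint union of $d$ copies of $\Z/t'k\Z$ with steps $s'$ and $t'$. The map $(i,j)\mapsto is'+jt'$ is a bijection from $\{0,\dots,t'-1\}\times\{0,\dots,k-1\}$ to $\Z/t'k\Z$. It carries the edges of this rectangle to all but $t'+k$ of the $2t'k$ edges of the graph. The free energies per site of the graph and of the rectangle therefore differ by $O_b(1/t'+1/k)$. We let $k\to\infty$ and then $t'\to\infty$.
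\end{proof}

\begin{remark}
In the same way, $S=\{1,T,\dots,T^{d-1}\}$ with $T\to\infty$ gives the Ising model on $\Z^d$.
\end{remark}

Part (2) is an instance of mean-field universality. The covering argument below is of the kind used by Basak and Mukherjee \cite{BM}.

\begin{proof}[Proof of (2)]
Take $N>2\max S$. Let $L$ be the $N\times N$ matrix with $L_{xy}=1/(2|S|)$ if $x-y\in\pm S$ modulo $N$, and $L_{xy}=0$ otherwise. It is symmetric, has zero diagonal and norm $1$, and $\operatorname{tr}L^2=N/(2|S|)$. We must estimate $\Sigma:=\sum_\sigma e^{\mathcal E(\sigma)}$, where
\[
\mathcal E(\sigma):=-\frac{bN}4+\frac b4\langle\sigma,L\sigma\rangle+\frac H2\sum_x\sigma_x .
\]
Jensen's inequality, applied to independent spins with a common mean, gives $\log\Sigma\ge NP^\infty_b(H)$.

For the upper bound, let $\delta:=|S|^{-1/3}$, and let $V$ be the span of the eigenvectors of $L$ whose eigenvalues exceed $\delta$ in absolute value. Then $\dim V\le\delta^{-2}\operatorname{tr}L^2\le\delta N$. Cover the ball of radius $\sqrt N$ in $V$ by at most $(3/\delta)^{\delta N}$ balls of radius $\delta\sqrt N$, and sort the $\sigma$ into classes according to a ball that contains their projection to $V$. Let $C$ be the class that contributes most to $\Sigma$. Choose $\sigma\in C$ with probability proportional to $e^{\mathcal E(\sigma)}$, and put $\mathbf m:=\EE\sigma\in[-1,1]^N$. Splitting $\sigma-\mathbf m$ along $V$ and $V^\perp$ gives
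\[
\big|\EE\langle\sigma,L\sigma\rangle-\langle\mathbf m,L\mathbf m\rangle\big|=\big|\EE\langle\sigma-\mathbf m,L(\sigma-\mathbf m)\rangle\big|\le\delta^2N+\delta N .
\]
Now $\log\sum_{C}e^{\mathcal E(\sigma)}$ is the sum of $\EE\mathcal E(\sigma)$ and the entropy of $\sigma$, and this entropy is at most $\sum_x\ent(m_x)$. Hence,
\[
\log\Sigma\le\Gamma(\mathbf m)+|b|\delta N+\delta N\log(3/\delta),\qquad\text{where}\quad\Gamma(\mathbf m):=\mathcal E(\mathbf m)+\sum_x\ent(m_x).
\]
It remains to show that $\Gamma(\mathbf m)\le NP^\infty_b(H)$. For $b\ge0$ this follows from $\langle\mathbf m,L\mathbf m\rangle\le\sum_xm_x^2$. For $-2\le b<0$ the function $\Gamma$ is concave, because $\ent''\le-1$ and $\frac b2L$ has norm at most $1$. It is also invariant under cyclic shifts, and so its maximum is attained at a constant vector. The bound follows in this case too.
\end{proof}

\section{Proofs of Theorems \ref{Main1}--\ref{Main4}}\label{Proofs}

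We collect the results on the Ising model that we use, in our normalization. The usual inverse temperature on $\Z^2$ is $-\frac14\log u$, the usual field is $H/2$, and $2P'(0+)$ is the spontaneous magnetization.

\begin{theorem}\label{Known}
The following are true.

\noindent
(1) {\rm(Lee and Yang \cite{LY})} If $f\le0$, then the zeros of $\sum_\sigma e^{U_I(\sigma)}y^{\#\{x:\,\sigma_x=-1\}}$ lie on the unit circle. For $u\le1$, the function $P^\square_u$ is real analytic away from $0$.

\smallskip\noindent
(2) {\rm(Onsager \cite{Onsager}, Yang \cite{Yang}; see \cite{BGJS})} The value $2(P^\square_u)'(0+)$ is $0$ for $u_c\le u\le1$, and is $(1-16u^2/(1-u)^4)^{1/8}$ for $u<u_c$.

\smallskip\noindent
(3) {\rm(Camia, Garban and Newman \cite{CGN})} We have $(P^\square_{u_c})'(H)\asymp H^{1/15}$ as $H\downarrow0$.

\smallskip\noindent
(4) {\rm(See Chapters 3 and 6 of \cite{FV})} There is a $u_0>1$ such that the Gibbs measure on $\Z^2$ is unique whenever $0<u<u_0$ and $H\ne0$. Consequently, $P^\square_u(H)$ is differentiable in $u$ at these points.

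\smallskip\noindent
(5) Let $f=-2J$, where $J\ge0$ is summable, and let $M:=2P_f'(0+)$. Then $M$ is nondecreasing in $J$ {\rm(Griffiths' inequality; see \cite{Ellis})}. If $t^2J(t)\to\beta<\infty$, then either $M=0$ or $\beta M^2\ge1$ {\rm(Aizenman, Chayes, Chayes and Newman \cite{ACCN})}. If $\beta>1$, $J(t)=\beta/t^2$ for $t\ge2$, and $J(1)$ is large enough, then $M>0$ {\rm(Imbrie and Newman \cite{IN}; see also \cite{DGT})}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $K:=\sup_n\|f_n\|$. By Lemma \ref{Basic}, every subsequence of $\{P_{f_n}\}$ has a uniformly convergent subsequence. If (1) or (2) failed, then it would fail along such a subsequence. We may therefore assume that $P_{f_n}\to P$ uniformly. By \eqref{tails}, we have $A[P_{f_n}]\to A:=A[P]>0$, and $\Omega[P_{f_n}]\to\Omega[P]$ uniformly. Proposition \ref{Prop1} gives, for every $a>0$,
\begin{equation}\label{GA}
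\log G_n(a;0)=\big(A/a+o(1)\big)\sqrt n .
\end{equation}

(1) The terms with $Q=0$ and $|\lambda|=n$ show that $Z_{f_n}(n)\le e^{a\sqrt n}G_n(a;0)$. Taking $a=\sqrt A$ gives the upper bound.

For the lower bound, fix $a>\sqrt A$ and $0<\theta<A/a^2$. Choose $\sigma\in\mathcal X$ with probability proportional to its term in $G_n(a;0)$. For $0<a'<a<a''$, Markov's inequality and \eqref{GA} give
\begin{align*}
\log\PP\big(E(\sigma)>n\big)&\le\Big((a-a')\Big(\frac A{aa'}-1\Big)+o(1)\Big)\sqrt n,\\
\log\PP\big(E(\sigma)<\theta n\big)&\le\Big((a''-a)\Big(\theta-\frac A{aa''}\Big)+o(1)\Big)\sqrt n .
\end{align*}
Both constants are negative when $a'$ and $a''$ are close to $a$. Therefore, for large $n$,
\[
\sum_{E(\sigma)\le n}w_{f_n}(\sigma)\ge\tfrac12e^{a\theta\sqrt n}G_n(a;0).
\]
Each $\sigma$ in this sum is a pair $(\lambda,Q)$ with $|\lambda|\le n$ and $|Q|\le\sqrt{2n}$. Add $n-|\lambda|$ cells to the first row of $\lambda$. This flips at most two spins, so it changes the weight by a factor of at most $e^{2K}$, and each partition of $n$ arises $O(n^{3/2})$ times. Hence $\liminf n^{-1/2}\log Z_{f_n}(n)\ge a\theta+A/a$. We let $\theta\to A/a^2$ and then $a\to\sqrt A$.

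(2) Take $a=\sqrt A$, so that $\eps^2n=A$. For $\lambda\vdash n$, let $\sigma$ correspond to $(\lambda,0)$, and put
\[
\Psi_\lambda(H):=\frac{\eps\psi_\lambda(H/\eps)-|H|}2,\qquad\Psi(H):=P(H)-\frac{|H|}2 .
\]
Then $\overline\psi_\lambda(v)-\Omega[P](v)=\frac2a(\Psi_\lambda-\Psi)(av)$, so it is enough to compare $\Psi_\lambda$ with $\Psi$. For $\varphi\in C^1_c(\R)$, the slopes of $\psi_\lambda$ give
\[
T(\lambda):=\frac\eps2\sum_x\varphi(\eps x)(\sigma_x-\sgn x)=\int\varphi\Psi'_\lambda+O_\varphi(\eps).
\]
For fixed $r\in\R$, part (1) and Proposition \ref{Prop1} imply that
\[
\EE_{f_n,n}\,e^{rT/\eps}\le\frac{e^{\eps n}G_n(a;r\varphi)}{Z_{f_n}(n)}=\exp\Big(\frac{B(r\varphi)-A+o(1)}\eps\Big).
\]
Since $P$ is Lipschitz, it is differentiable almost everywhere, and dominated convergence gives $B(r\varphi)-A=r\int\varphi\Psi'+o(r)$ as $r\to0$. We apply Markov's inequality with small $r$ of either sign, and integrate by parts. This shows that for each $\eta>0$ there is a $c>0$ such that, for large $n$,
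\begin{equation}\label{weak}
\PP_{f_n,n}\Big(\Big|\int\varphi'\cdot(\Psi_\lambda-\Psi)\Big|>\eta\Big)\le e^{-c\sqrt n}.
\end{equation}

The functions $\Psi_\lambda$ and $\Psi$ are nonnegative and $1$-Lipschitz, they are monotone on each side of $0$, and they have integral $A$. They therefore belong to the set $\mathcal C$ of $1$-Lipschitz functions lying between $0$ and $A/|H|$, which is compact in the uniform norm. The functionals $\Theta\mapsto\int\varphi'\Theta$ are continuous on $\mathcal C$. They separate its points, because two functions on which they all agree differ by a constant, and both vanish at infinity. By compactness, for each $\delta>0$ there are finitely many $\varphi_i$ and an $\eta>0$ such that $\Theta\in\mathcal C$ and $\|\Theta-\Psi\|_\infty\ge\delta$ imply $|\int\varphi_i'\cdot(\Theta-\Psi)|>\eta$ for some $i$. The claim now follows from \eqref{weak}.

(3) The polynomial has degree $\ell$, real coefficients and constant term $1$. By Theorem \ref{Known} (1), its zeros define a probability measure $\nu_\ell$ on the unit circle, which is invariant under conjugation. For $H>0$ we have $P_{f,\ell}(H)=H/2+\int\log|1-e^{-H-i\theta}|\,d\nu_\ell$. Every weak limit point $\nu$ therefore satisfies
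\[
P_f(H)-\frac H2=-\sum_{k\ge1}\frac{e^{-kH}}k\int\cos k\theta\,d\nu\qquad(H>0).
\]
This identity determines $\nu$, and it shows that $P_f$ is analytic away from $0$. Integrating it gives $A[P_f]=-2\int\sum_kk^{-2}\cos k\theta\,d\nu$. The formula follows, since $\sum_kk^{-2}\cos k\theta=(\theta-\pi)^2/4-\pi^2/12$ on $[0,2\pi]$.
\end{proof}

The next lemma converts weighted sums into counts of partitions.

\begin{lemma}\label{Untilt}
Let $S$ vary with $n$ so that $\max S=o(\sqrt n)$, and let $b_0<0$. Suppose that $P_{f_{S,b}}\to P_b$ pointwise for each $b>b_0$, and that $\Lambda(b):=2\sqrt{A[P_b]}$ is differentiable on $(b_0,\infty)$. Then $\xi:=-\Lambda'$ is continuous and strictly decreasing, $\xi(0)=\sqrt6/\pi$, and $\xi(b)\to0$ as $b\to\infty$. If $\mathcal P=\mathcal P^-_S(\xi(b);n)$ with $b\ge0$, or $\mathcal P=\mathcal P^+_S(\xi(b);n)$ with $b_0<b\le0$, then
\[
\log\#\mathcal P=\big(\Lambda(b)+b\xi(b)+o(1)\big)\sqrt n,
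\]
and a uniformly random member of $\mathcal P$ has limit shape $\Omega[P_b]$.
\end{lemma}

\begin{proof}
Write $Z_b$ and $\PP_b$ for the sum and the measure attached to $f_{S,b}$, so that the weight is $e^{-b\sqrt n\,Y_S}$. By Lemma \ref{Basic} and Theorem \ref{Main1}, we have $n^{-1/2}\log Z_b\to\Lambda(b)$, and Theorem \ref{Main1} (2) holds with the curve $\Omega[P_b]$. Thus $\Lambda$ is convex, nonincreasing and positive, and so $\xi$ is continuous and nonincreasing, with limit $0$. Since $\Lambda$ is differentiable, Markov's inequality shows that $Y_S\to\xi(b)$ in $\PP_b$-probability.

Jensen's inequality for independent spins gives $P_b(H)\ge P_0(H)-b/(4\cosh^2(H/2))$. Hence $A[P_b]\ge\pi^2/6-b$, with equality at $b=0$, and so $\xi(0)=\sqrt6/\pi$. In the other direction, $P_f$ is convex in $f$, and $f_{S,b}$ is an average of the functions $-b\one_{\{t\}}$. Each of these defines $t$ independent nearest neighbor chains, and the $2\times2$ transfer matrix gives
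\[
P_b(H)\le\log\Big(\cosh\tfrac H2+\sqrt{\sinh^2\tfrac H2+e^{-b}}\Big).
\]
Therefore $\Lambda(b)\to0$ as $b\to\infty$. Being convex and positive, $\Lambda$ is strictly decreasing.

Suppose that $\xi(b)=\xi(b')$ for some $b<b'$. Then $\Lambda$ is affine on $[b,b']$. For any $\eta>0$, it follows that $\PP_{b'}(\lambda)\le e^{((b'-b)\eta+o(1))\sqrt n}\,\PP_b(\lambda)$ whenever $|Y_S(\lambda)-\xi(b)|\le\eta$. Taking $\eta$ small and using Theorem \ref{Main1} (2), we find that $\Omega[P_b]=\Omega[P_{b'}]$. However, \eqref{tails} gives $\Omega[P_b](v)-|v|\asymp e^{-\Lambda(b)|v|/2}$, and so $\Lambda(b)=\Lambda(b')$. This contradiction shows that $\xi$ is strictly decreasing.

On $\mathcal P$ we have $b(\xi(b)-Y_S)\ge0$. Therefore, every subset $\mathcal B\subset\mathcal P$ satisfies
\begin{equation}\label{count}
\#\mathcal B\le e^{b\xi(b)\sqrt n}Z_b\,\PP_b(\mathcal B).
\end{equation}
Taking $\mathcal B=\mathcal P$ gives the upper bound. For the lower bound, take $b'>b$ in the first case and $b_0<b'<b$ in the second, and let $0<\eta<|\xi(b')-\xi(b)|$. The partitions with $|Y_S-\xi(b')|\le\eta$ lie in $\mathcal P$, and they have $\PP_{b'}$-probability $1-o(1)$. Their number is therefore at least $\exp((\Lambda(b')+b'\xi(b')-|b'|\eta+o(1))\sqrt n)$. We let $\eta\to0$ and $b'\to b$. Finally, we apply \eqref{count} to the members of $\mathcal P$ with $\|\overline\psi_\lambda-\Omega[P_b]\|_\infty>\delta$. By Theorem \ref{Main1} (2), they form an exponentially small proportion of $\mathcal P$.
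\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Part (1) follows from Theorem \ref{Main1}, Lemma \ref{Basic} and Proposition \ref{Prop2} (1). By \eqref{AOmega}, we have $\Omega[P]'(v)=2P'(v\sqrt{A[P]})$, and so part (2) follows from Theorem \ref{Known} (1)--(3).

For part (3), put $u=e^{-b/2}$. The function $b\mapsto P^\square_u(H)-|H|/2$ is convex, and by \eqref{tails} it lies between $0$ and $e^{|b|-|H|}$. Its difference quotients are therefore $O(e^{-|H|})$, locally uniformly in $b$. By Theorem \ref{Known} (4) and dominated convergence, $A^\square_u$ is differentiable for $b>-2\log u_0$. Lemma \ref{Untilt} applies, and it gives the claim because $\xi(b)=x(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
We first compute $A[P^\infty_b]$. Put $\eta_b(m):=\log\frac{1+m}{1-m}-bm$, and let $M$ be its largest zero in $[0,1)$. Thus $M=0$ for $b\le2$, and $M=\tanh(bM/2)>0$ for $b>2$. The function $\eta_b$ is negative on $(0,M)$, and it maps $[M,1)$ increasingly onto $[0,\infty)$. For $H>0$, the maximum that defines $P^\infty_b(H)$ is attained only at the point $m\in(M,1)$ with $\eta_b(m)=H$, and $(P^\infty_b)'(H)=m/2$. In particular, $\Omega[P^\infty_b]'(0+)=M$. Two integrations by parts give
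\[
A[P^\infty_b]=\int_0^\infty H(1-m)\,dH=\frac12\int_M^1\eta_b(m)^2dm=A(b).
\]
By \eqref{Ab}, this function is differentiable, with $A'(b)=-\int_M^1m\eta_b(m)\,dm$. By Proposition \ref{Prop2} (2), Lemma \ref{Untilt} applies with $b_0=-2$. Since $\Lambda$ is strictly convex, $b$ is the unique minimizer in \eqref{Ab} for $x=\xi(b)$, and $F(\xi(b))=\Lambda(b)+b\xi(b)$.

The integrals $\int_0^1\log^2\frac{1+m}{1-m}\,dm=\frac{\pi^2}3$ and $\int_0^1m\log\frac{1+m}{1-m}\,dm=1$ give
\begin{equation}\label{split}
A(b)=A_0(b)-\frac12\int_0^M\eta_b(m)^2dm,\qquad\text{where}\quad A_0(b):=\frac{(3-b)^2+\pi^2-9}6 .
\end{equation}
Put $\Lambda_0:=2\sqrt{A_0}$ and $\xi_0:=-\Lambda_0'$. A direct calculation shows that $\Lambda_0''>0$, and that
\[
\xi_0(b)=\sqrt{\frac23}\cdot\frac{3-b}{\sqrt{(3-b)^2+\pi^2-9}},\qquad\Lambda_0(b)+b\xi_0(b)=F_0(\xi_0(b)).
\]
In particular, $\xi_0(2)=x_-$ and $\xi_0(-2)=x_+$. For $b\le2$ we have $\Lambda=\Lambda_0$. Hence $\xi$ maps $(-2,\infty)$ onto $(0,x_+)$, and $\xi(b)<x_-$ exactly when $b>2$. This proves (1), (3), and the first claim in (2).

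Now let $0<x<x_-$, and define $b,b'>2$ by $\xi(b)=\xi_0(b')=x$. Testing each of the two minimization problems at the minimizer of the other gives
\begin{equation}\label{sandwich}
0<(\Lambda_0-\Lambda)(b')\le F_0(x)-F(x)\le(\Lambda_0-\Lambda)(b).
\end{equation}
As $b\downarrow2$ we have $M^2\sim\frac32(b-2)$, and $\eta_b(m)=\frac23m(m^2-M^2)(1+o(1))$ uniformly on $[0,M]$. By \eqref{split} and the formula for $A'$, it follows that $(\Lambda_0-\Lambda)(b)\asymp M^7\asymp(b-2)^{7/2}$ and $\xi(b)=\xi_0(b)+O((b-2)^{5/2})$. Since $\xi_0'(2)<0$, both $b-2$ and $b'-2$ are $\asymp x_--x$ as $x\uparrow x_-$. The rest of (2) now follows from \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main4}]
Here $f=-2J$, where $J(t)=-\frac g2\log(1-z/t^2)$. By Theorem \ref{Main1}, the limit shape is $\Omega[P_f]$, which is even, convex, and analytic away from $0$. It is continuously differentiable if $M(z):=2P'_f(0+)$ vanishes, and otherwise it has a corner of slope $M(z)$. Since $t^2J(t)\to gz/2$, Theorem \ref{Known} (5) shows that $M$ is nondecreasing in $z$, and that
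\begin{equation}\label{dichotomy}
M(z)=0\qquad\text{or}\qquad gz\,M(z)^2\ge2 .
\end{equation}
As $M\le1$, we have $M(z)=0$ whenever $gz<2$. This proves (1).

Suppose that $g>2$, and fix $z_0\in(2/g,1)$. For $z\ge z_0$ we have $J(t)\ge\beta/t^2$ with $\beta:=gz_0/2>1$, and $J(1)\to\infty$ as $z\uparrow1$. By Theorem \ref{Known} (5), we have $M(z)>0$ for $z$ close to $1$. Hence $z_g:=\inf\{z:M(z)>0\}$ lies in $[2/g,1)$, and \eqref{dichotomy} gives the claim for $z\ne z_g$. Finally, $|P_f-P_{f'}|\le\|f-f'\|$, and so $P_f(H)$ is continuous in $z$. By convexity, $M(z)=\inf_{H>0}2(P_f(H)-P_f(0))/H$, which is upper semicontinuous in $z$. Letting $z\downarrow z_g$ gives $M(z_g)\ge\sqrt{2/(gz_g)}$.
\end{proof}

\end{document}
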